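\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\K{\mathbb K}
\newcommand\eps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\scp[2]{(#1\,|\,#2)}
\DeclareMathOperator\Prim{Prim}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\vol{vol}

\begin{document}

\title[Moment Map and Wiener--Hopf Operators]{The Moment Map and\\ Wiener--Hopf Operators on Polyhedral Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A_\Omega$ be the C$^*$-algebra of Wiener--Hopf operators on a polyhedral cone $\Omega\subset\R^n$. We give a short proof of Alldridge's theorem that $A_\Omega$ is $KK$-contractible and that $A_\Omega/\K$ is $KK$-equivalent to $C_0(\R)$. A direct computation shows that $A_\Omega$ is a full corner of a crossed product $C_0(Y)\rtimes\R^n$, and the moment map identifies $Y$ with the dual cone. Since $C_0(\Omega^*)$ is contractible, the Connes--Thom isomorphism finishes the proof. The same picture shows that $A_\Omega$ determines the face lattice of $\Omega$. No groupoids, index formulae or spectral sequences are used.
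\end{abstract}

\maketitle

\section*{INTRODUCTION}

\noindent
Compressing the convolution operators on $L^2(\R)$ to the half-line produces the classical \emph{Wiener--Hopf algebra} $A_{\R_+}$. It is an extension of $S=C_0(\R)$ by the compact operators $\K$, and its $K$-groups vanish. One explanation for the vanishing is that $A_{\R_+}$ is Morita equivalent to $C_0((-\infty,\infty])\rtimes\R$, the crossed product of a contractible algebra by $\R$, cf.~Rieffel \cite{rieffel}. We shall see that this explanation is valid for every polyhedral cone, with the dual cone in place of $(-\infty,\infty]$.

Throughout, $\Omega\subset\R^n$, $n\geqslant1$, is a polyhedral convex cone which is \emph{pointed} (it contains no line) and \emph{solid} (it has interior points). The \emph{Wiener--Hopf algebra} $A_\Omega$ is the C$^*$-algebra on $L^2(\Omega)$ generated by the operators
\[
(W_fg)(v)=\int_\Omega f(v-w)g(w)\,dw\,,\qquad f\in L^1(\R^n)\,.
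\]
The following two theorems are the main results of Alldridge \cite{alldridge}. Earlier, Buyukliev \cite{buyukliev} had treated the first for the class of exhaustible cones.

\begin{theorem}\label{th:kk}
The algebra $A_\Omega$ is $KK$-contractible, and $A_\Omega/\K$ is $KK$-equivalent to $S$.
\end{theorem}

\begin{theorem}\label{th:faces}
Let $\Omega$ and $\Omega'$ be cones over the polytopes $P$ and $P'$. If $A_\Omega\cong A_{\Omega'}$, then the face lattices of $P$ and $P'$ are isomorphic.
\end{theorem}

The proof in \cite{alldridge} starts from the composition series of Muhly and Renault \cite{muhly-renault} and the index theorem of Alldridge and Johansen \cite{aj1,aj2}. By means of the Chern character and a computation of mapping degrees, it identifies the index maps of the series with the cellular differentials of $P$. A spectral sequence and the universal coefficient theorem then give Theorem~\ref{th:kk}.

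We need none of these steps. Our proof of Theorem~\ref{th:kk} is the chain
\[
A_\Omega\ \sim\ C_0(Y)\rtimes\R^n\ \sim\ S^{\otimes n}\otimes C_0(Y)\ \cong\ S^{\otimes n}\otimes C_0(\Omega^*)\ \sim\ 0\,,
\]
where $\sim$ denotes $KK$-equivalence and $Y$ is the closure of an orbit of a group of diagonal matrices. The first link is Proposition~\ref{prop:corner}, the second is the Connes--Thom isomorphism, the third is Proposition~\ref{prop:moment}, and the last is translation along a ray. Both propositions are proved from scratch, and the face lattice plays no part in them. For Theorem~\ref{th:faces} we read off the faces from the primitive ideal space of the crossed product.

\medskip\noindent
The closest earlier work is that of Sundar \cite{sundar}, from which we take the strategy of passing to a crossed product and contracting its coefficient algebra. He carries it out for symmetric cones, using Jordan algebras. The Morita equivalence with a crossed product is known for all cones. It is due to Renault and Sundar \cite{renault-sundar}, and rests on the groupoid model of Muhly--Renault \cite{muhly-renault} and Nica \cite{nica}. Proposition~\ref{prop:moment} is a form of Birch's theorem \cite{birch}, familiar from the moment map of a toric variety \cite[\S4.2]{fulton}, and we prove it by a version of the usual entropy argument. Ji and Schilling \cite{ji-schilling} used the moment map in a similar way for horofunction compactifications. What we add is a short groupoid-free proof of the Morita equivalence for polyhedral cones, and the observation that the moment map then yields both theorems.

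\section{THE WIENER--HOPF ALGEBRA AS A CORNER}

\subsection{A Crossed Product Attached to the Cone}

Write
\[
\Omega=\{x\in\R^n\mid\scp{a_i}x\geqslant0\text{ for }i=1,\dotsc,m\}
\]
with $m$ minimal. The $a_i$ span $\R^n$, because $\Omega$ is pointed. We fix an interior point $u$ of $\Omega$, so that $\scp{a_i}u>0$ for all $i$. By minimality, for each $i$ some point violates the $i$th inequality and no other. A negative multiple $b_i$ of this point satisfies
\begin{equation}\label{eq:b}
\scp{a_i}{b_i}=1\quad\text{and}\quad\scp{a_j}{b_i}\leqslant0\quad\text{for all }j\neq i\,.
\end{equation}
Define
\[
\iota(x)=\bigl(e^{-\scp{a_1}x},\dotsc,e^{-\scp{a_m}x}\bigr)\quad\text{and}\quad Y=\overline{\iota(\R^n)}\subset[0,\infty)^m\,.
\]
Then $Y$ is locally compact, and $x\in\R^n$ acts on $Y$ by coordinatewise multiplication with $\iota(x)$. Note that $\Omega=\iota^{-1}([0,1]^m)$.

On $L^2(\R^n)$, let $U_x$ be translation by $x$, let $L_f=\int f(x)U_x\,dx$ be convolution with $f\in L^1(\R^n)$, and let $M_\vphi$ be multiplication by $\vphi\circ\iota$, for $\vphi\in C_0(Y)$. The covariant pair $(M,U)$ gives the regular representation of $C_0(Y)\rtimes\R^n$ induced from evaluation at $\iota(0)$. Conjugation by a translation turns it into the one induced from any other point $\iota(x)$. As these points are dense in $Y$ and $\R^n$ is amenable, the representation is faithful. We may therefore identify
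\[
B=C_0(Y)\rtimes\R^n=\overline{\operatorname{span}}\,\{M_\vphi L_f\}=\overline{\operatorname{span}}\,\{L_fM_\vphi\}\,.
\]
The operators $U_x$ and $M_\vphi$ are multipliers of $B$.

\subsection{Compression to the Cone}

Let $Q$ be the projection of $L^2(\R^n)$ onto $L^2(\Omega)$, so that $W_f=QL_fQ$.

\begin{proposition}\label{prop:corner}
The projection $Q$ is a multiplier of $B$, the span of $BQB$ is dense in $B$, and $QBQ=A_\Omega$. In other words, $A_\Omega$ is a full corner of $B$.
\end{proposition}

\begin{proof}
\emph{The projection is a multiplier.} Choose a continuous $\vphi_\eps:Y\to[0,1]$ which is $1$ on $Y\cap[0,1]^m$ and $0$ outside $[0,e^\eps]^m$. Then $\vphi_\eps\circ\iota=1_\Omega$ outside the union $N_\eps$ of the $m$ slabs $|\scp{a_i}\cdot|\leqslant\eps$. For $f\in C_c(\R^n)$, the kernel of $(M_{\vphi_\eps}-Q)L_f$ is dominated by $1_{N_\eps}(v)|f(v-w)|$, so Schur's test gives
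\[
\|(M_{\vphi_\eps}-Q)L_f\|^2\leqslant\|f\|_1\,\|f\|_\infty\,\sup_w\,\vol\bigl(N_\eps\cap(w+\supp f)\bigr)=O(\eps)\,.
\]
Thus $QL_f\in B$, and by density this holds for all $f\in L^1(\R^n)$. It follows that $QB\subset B$, whence $BQ\subset B$ by taking adjoints, and that $A_\Omega\subset QBQ$.

\emph{The corner is full.} The operator $Q_t=U_{-tu}QU_{tu}$ is multiplication by the indicator function of $\Omega-tu$. If $\vphi\in C_c(Y)$, then $Q_tM_\vphi=M_\vphi$ for large $t$. Hence $Q_tb\to b$ for all $b\in B$, and every product $cb=\lim_{t\to\infty}(cU_{-tu})Q(U_{tu}b)$ of elements of $B$ lies in the closure of $BQB$.

\emph{The corner is contained in $A_\Omega$.} The bounded operators $T$ on $L^2(\Omega)$ with $TA_\Omega\subset A_\Omega$ form a norm closed unital algebra $\mathcal M$. Since the set of all $W_f$ is self-adjoint, $T$ belongs to $\mathcal M$ as soon as $TW_f\in A_\Omega$ for all $f$. Let $(h_k)$ be a bounded approximate unit of $L^1(\R^n)$. Then $L_{h_k}b\to b$ in norm for all $b\in B$. Taking $b=QL_f$, we find
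\[
(QU_xQ)W_f=\lim_kQU_xL_{h_k}QL_fQ=\lim_kW_{h_k(\cdot-x)}W_f\in A_\Omega\,.
\]
So $\mathcal M$ contains $QU_xQ$ for all $x$. It therefore contains $QU_xQU_{-x}Q$, which is multiplication by the indicator function of $\Omega\cap(\Omega+x)$. By \eqref{eq:b},
\[
\Omega\cap(\Omega+tb_i)=\{v\in\Omega\mid\scp{a_i}v\geqslant t\}\quad\text{for all }t\geqslant0\,.
\]
On $\Omega$, the $i$th coordinate $e^{-\scp{a_i}\cdot}$ of $\iota$ is a uniform limit of linear combinations of the indicator functions of these sets, so multiplication by it lies in $\mathcal M$. Approximating $\vphi\in C_0(Y)$ by polynomials on the compact set $Y\cap[0,1]^m$, we obtain $QM_\vphi Q\in\mathcal M$. Hence $QM_\vphi L_fQ=(QM_\vphi Q)W_f\in A_\Omega$.
\end{proof}

This also recovers the familiar inclusion $\K\subset A_\Omega$. Indeed, $\iota$ is a closed embedding into $(0,\infty)^m$, so every $g\in C_c(\R^n)$ has the form $\vphi\circ\iota$. Thus $B$ contains the operators with kernels $g(v)f(v-w)$, where $f,g\in C_c(\R^n)$, and their closed span consists of all compact operators.

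\section{MOMENT MAP AND DUAL CONE}

\subsection{The Space $Y$ as a Cone}

By Farkas' lemma, the dual cone of $\Omega$ is $\Omega^*=\sum_i\R_+a_i$. The \emph{moment map} is
\[
\mu:Y\to\Omega^*\,,\qquad\mu(y)=\sum_iy_ia_i\,.
\]
To study it, write $y\in Y$ as $\lim_k\iota(x_k)$. For $\xi=\sum_ic_ia_i$ with all $c_i\geqslant0$, we have
\begin{equation}\label{eq:lambda}
\lambda_y(\xi):=\lim_k\,\scp\xi{x_k}=-\sum_{c_i>0}c_i\log y_i\in(-\infty,\infty]\,.
\end{equation}
The point of this formula is that the sum depends only on $y$ and $\xi$, and not on the choice of the coefficients $c_i$.

\begin{proposition}\label{prop:moment}
The map $\mu:Y\to\Omega^*$ is a homeomorphism.
\end{proposition}

\begin{proof}
The map is continuous, and it is proper because $\scp{\mu(y)}u=\sum_iy_i\scp{a_i}u$ with all $\scp{a_i}u>0$. So it is closed, and it suffices to show that it has dense image and is injective.

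Let $c_1,\dotsc,c_m>0$. Each function $t\mapsto e^{-t}+c_it$ tends to $+\infty$ as $|t|\to\infty$. Since the $a_i$ span $\R^n$, the function
\[
x\mapsto\sum_i\bigl(e^{-\scp{a_i}x}+c_i\scp{a_i}x\bigr)
\]
attains a minimum. There its gradient vanishes, which says that $\mu(\iota(x))=\sum_ic_ia_i$. Such points are dense in $\Omega^*$.

Now let $\mu(y)=\mu(z)=\xi$. Computing $\lambda_y(\xi)$ from both expansions of $\xi$ gives
\[
\sum_{z_i>0}z_i\log y_i=\sum_{y_i>0}y_i\log y_i>-\infty\,,
\]
and the same holds with $y$ and $z$ interchanged. Thus $y$ and $z$ have the same support $I=\{i\mid y_i>0\}$. Combining the two identities, we get
\[
\sum_{i\in I}(y_i-z_i)(\log y_i-\log z_i)=0\,.
\]
Since $\log$ is strictly increasing, $y=z$.
\end{proof}

\subsection{Orbits as Open Faces}

The next proposition is needed only for Theorem~\ref{th:faces}. For a face $F$ of $\Omega^*$, let $F^\circ$ denote its relative interior and $\langle F\rangle$ its linear span. The sets $F^\circ$ partition $\Omega^*$.

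\begin{proposition}\label{prop:orbits}
The orbits of $\R^n$ in $Y$ are the sets $\mu^{-1}(F^\circ)$, and the points of $\mu^{-1}(F^\circ)$ have stabiliser $F^\perp$.
\end{proposition}

\begin{proof}
Let $y\in Y$ have support $I$. As $\lambda_y$ is additive and positively homogeneous, the set $F=\{\xi\in\Omega^*\mid\lambda_y(\xi)<\infty\}$ is a face. By \eqref{eq:lambda}, it is generated by the $a_i$ with $i\in I$, and contains no other $a_i$. Being a strictly positive combination of these generators, $\mu(y)$ lies in $F^\circ$. So $\mu^{-1}(F^\circ)$ consists of the points with support $I$, and their stabiliser is $\{a_i\mid i\in I\}^\perp=F^\perp$.

The action preserves supports. Conversely, if $z\in Y$ also has support $I$, then $(\log y_i-\log z_i)_{i\in I}$ is a limit of vectors $(\scp{a_i}x)_{i\in I}$. These form a linear subspace of $\R^I$, so the limit is one of them, and the corresponding $x$ moves $y$ to $z$.
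\end{proof}

\section{PROOF OF THE MAIN THEOREMS}

\subsection{Recovering the Combinatorial Type of $P$}

We use the standard description of the primitive ideals for actions of Abelian groups.

\begin{theorem*}[Williams {\cite[Theorem 8.39]{williams}}]
Let a second countable locally compact Abelian group $G$ act on a second countable locally compact Hausdorff space $Y$. There is a continuous open surjection $Y\times\widehat G\to\Prim(C_0(Y)\rtimes G)$ under which $(y,\chi)$ and $(z,\omega)$ have the same image if and only if $\overline{Gy}=\overline{Gz}$ and $\chi=\omega$ on the stabiliser of $y$.
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{th:faces}]
A full corner has the same primitive ideal space as the ambient algebra. So the three propositions give a continuous open surjection $q:\Omega^*\times\R^n\to\Prim A_\Omega$ whose fibres are the sets $F^\circ\times(\chi+\langle F\rangle)$. Denote the corresponding points by $[F,\chi]$, and let $T_F=q(F^\circ\times\R^n)$. The $T_F$ are connected and partition $\Prim A_\Omega$. Taking preimages under a continuous open map commutes with taking closures, so
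\[
\overline{\{[F,\chi]\}}=\{[E,\omega]\mid E\subset F\,,\ \omega-\chi\in\langle F\rangle\}\quad\text{and}\quad\overline{T_F}=\bigcup_{E\subset F}T_E\,.
\]

Define the \emph{depth} of a point $p_0$ to be the largest $d$ for which there are distinct points $p_0,\dotsc,p_d$, each in the closure of its predecessor. By the first formula, such a chain starting at $[F,\chi]$ gives a strictly decreasing chain of faces starting at $F$, and every such chain of faces occurs. As $\Omega^*$ is pointed, $[F,\chi]$ has depth $\dim F$. By the second formula, the finitely many $T_F$ with $\dim F=d$ are closed in the set of points of depth $d$, so they are its connected components.

Thus the topology of $\Prim A_\Omega$ determines the sets $T_F$. It also determines the order of the faces, since $E\subset F$ if and only if $T_E\subset\overline{T_F}$. Finally, the face lattice of $\Omega^*$ is opposite to that of $\Omega$, which is the face lattice of $P$.
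\end{proof}

\subsection{The $KK$-equivalences}

Besides the formal properties of $KK$-theory, we need the Connes--Thom isomorphism in the following form.

\begin{theorem*}[Connes \cite{connes}, Fack--Skandalis \cite{fack-skandalis}]
For any continuous action of $\R$ on a separable C$^*$-algebra $D$, the algebras $D\rtimes\R$ and $S\otimes D$ are $KK$-equivalent.
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{th:kk}]
Define endomorphisms of $C_0(\Omega^*)$ by
\[
(\alpha_t\vphi)(\xi)=\vphi(\xi+ta_1)\quad\text{for }0\leqslant t<\infty\,.
\]
Since $\scp{\xi+ta_1}u\geqslant t\scp{a_1}u$ on $\Omega^*$, we have $\|\alpha_t\vphi\|\to0$ as $t\to\infty$. So the identity of $C_0(\Omega^*)$ is homotopic to zero, and by Proposition~\ref{prop:moment}, $C_0(Y)$ is contractible. Applying the Connes--Thom isomorphism $n$ times, we see that $B=C_0(Y)\rtimes\R^n$ is $KK$-contractible. Morita equivalent separable C$^*$-algebras are $KK$-equivalent, so by Proposition~\ref{prop:corner}, $A_\Omega$ is $KK$-contractible as well.

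The algebra $B$ is nuclear, hence so are its corner $A_\Omega$ and the quotient $A_\Omega/\K$. By the Choi--Effros lifting theorem, the extension
\[
0\longrightarrow\K\longrightarrow A_\Omega\longrightarrow A_\Omega/\K\longrightarrow0
\]
is semisplit. It therefore has a class $\delta\in KK^1(A_\Omega/\K,\K)=KK(A_\Omega/\K,S)$, and for every separable $D$ it induces a six-term exact sequence in $KK^*(D,-)$ whose connecting maps are given by the product with $\delta$, cf.~\cite[\S19.5]{blackadar}. Since $KK^*(D,A_\Omega)=0$, this product is a bijection $KK(D,A_\Omega/\K)\to KK(D,S)$ for every $D$. By Yoneda's lemma, $\delta$ is a $KK$-equivalence.
\end{proof}

For $D=\mathbb C$, the connecting map is the Fredholm index. We thus obtain the final corollary of \cite{alldridge} too, without having to construct an operator of index one.

\begin{corollary}
The Fredholm index defines an isomorphism $K_1(A_\Omega/\K)\to\Z$.
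\end{corollary}

\end{document}
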